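\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\def\dd{\mathrm{d}}
\def\Te{T_{\mathrm{eff}}}
\def\cL{{\cal L}}
\def\cN{{\cal N}}
\def\cC{{\cal C}}
\def\cF{{\cal F}}
\def\cW{{\cal W}}
\def\bJ{{\bar J}}
\def\inn{{\mathrm{in}}}
\def\out{{\mathrm{out}}}

\title{The open string membrane paradigm beyond\\ decoupled and Gaussian fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the open string membrane paradigm for probe D-branes at finite density in constant electric and magnetic fields. We first include the coupling between the gauge field and the embedding of the brane. The singular shell then radiates with a chemical potential $\mu$ as well as a temperature $\Te$, and $\mu/2\pi\Te$ equals the slope of the brane at the shell. The thermal fluctuation-dissipation relation is replaced by an exact matrix relation, and the steady state amplifies one combination of sources at each frequency below $\mu$. For massless flavours we then obtain all zero-frequency cumulants of the current. Their generating function is the Legendre transform of a single integral, taken between the two radii into which the singular shell splits. At zero magnetic field it is fixed by the current-voltage curve and $\Te(E)$ alone, and it obeys the Gallavotti-Cohen symmetry at the temperature of the bath.
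\end{abstract}

\section{Introduction}

Holography is especially useful when a property of a strongly coupled theory can be read from a horizon without solving for the rest of the spacetime. In equilibrium this is the content of the membrane paradigm, which expresses DC transport coefficients through the metric and couplings at a black hole horizon \cite{IL}. Probe branes in an electric field allow the idea to be taken far from equilibrium. They describe a small number of charged flavours, driven by the field and losing energy to a large neutral bath. Their steady current $\bJ(E)$ is fixed at a radius outside the black hole, known as the singular shell \cite{KOB,ANO}.

Kim, Shock and Tarr\'io \cite{KST} identified this shell as a horizon of the open string metric, assigned it a temperature $\Te$, and expressed the DC conductivities in terms of data on it (see also \cite{KP}). Sonner and Green \cite{SG} computed the current noise produced by its Hawking radiation. Nakamura and Ooguri \cite{NO} extended their result to a wide class of branes, in the form
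\be\label{eq.oldfdr}
S(\omega)=\coth\Big(\frac{\omega}{2\Te}\Big)\,\rho(\omega)\,,\qquad S_{ij}(0)=2\Te\,\frac{\partial \bJ_i}{\partial E_j}\,,
\ee
where $S$ is the symmetrized correlator and $\rho$ the spectral function. The same temperature has recently been used to organize the critical behaviour of these steady states \cite{KMN}.

These results have two limitations. The first is that the embedding of the brane does not take part: its coupling to the gauge field is set aside in \cite{KST}, and it is held fixed in \cite{NO}. This coupling is present whenever a bent brane carries a current, and it is for bent branes that the differential conductivity can become negative \cite{Nak}. Ishigaki, Kinoshita and Matsumoto \cite{IKM} studied the coupled equations at zero density and magnetic field in order to find quasinormal modes. In selecting the ingoing solutions they found that the exponents of the outgoing ones contain a frequency-independent shift. We will determine this shift in general and show that it changes \eqref{eq.oldfdr}.

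The second limitation is that the results stop at two-point functions, whereas a conductor is characterized by all the cumulants of the charge that it transfers \cite{LLL}. More is known for a single heavy quark. Non-Gaussian terms in its effective action were computed in \cite{Cha,BZ}, and Rajagopal, Scheihing-Hitschfeld and Wiedemann \cite{RSW} obtained its full distribution of momentum transfer as the sum of a bulk integral and a horizon term. Their calculation is the closest precedent for our section \ref{sec.all}. For flavour branes, Hashimoto and Oka \cite{HO} interpreted the imaginary part of the DBI action at zero current as a vacuum decay rate. To our knowledge the higher cumulants of the current in these steady states have not been found.

In this work we address both points for spatially homogeneous fluctuations. Our results are:
\begin{itemize}
\item For any mass, density and constant external fields, the open string horizon is described by a temperature and a chemical potential $\mu$. They are the real and imaginary parts of one local expression, equation \eqref{eq.complex}.
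\item The relation \eqref{eq.oldfdr} is replaced by the matrix relation \eqref{eq.fdr}. The spectral matrix has exactly one negative eigenvalue for $0<\omega<\mu$ and is positive for $\omega>\mu$. The DC noise of massive flavours, equation \eqref{eq.noise}, can exceed the value in \eqref{eq.oldfdr} by an arbitrarily large factor.
\item For massless flavours, at any density and in any constant external fields, all DC cumulants of the current follow from the integral \eqref{eq.rate}. The current of \cite{KOB,ANO} is the position of its minimum, and its curvature there is set by the temperature and conductivity of \cite{KST}.
\item At zero magnetic field this integral can be written with no reference to the bulk geometry, equation \eqref{eq.universal}. It satisfies the fluctuation theorem with the bath temperature $T$, at any field strength.
\end{itemize}

\paragraph{Outline of this paper}
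In section \ref{sec.setup} we reduce the DBI action to two dimensions, review the steady state, and state our assumptions and the real-time prescription. Section \ref{sec.mixing} treats the coupled linear fluctuations, with the noise of massive flavours as an example. Section \ref{sec.all} extends the membrane paradigm to all cumulants. We conclude in section \ref{sec.conclu}, and give two calculations in the appendices.

\section{Probe branes in constant external fields}\label{sec.setup}

\subsection{The homogeneous sector as a two-dimensional theory}

We write the background in ingoing coordinates,
\be
\dd s^2=-U(r)\,\dd v^2+2\,\dd v\,\dd r+g(r)\,\dd\vec x^{\,2}+k(r)\,\dd\theta^2+\cdots\,,
\ee
with analytic coefficients. The boundary is at $r\to\infty$ and the black hole horizon at $r_h$, where $U(r_h)=0$ and $U'(r_h)=4\pi T$. The brane extends along $v$, $r$ and $d$ spatial directions, wraps an internal cycle, and has a profile $\theta$. Its action is
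\be\label{eq.dbi}
S_{DBI}=-\cN\int\dd v\,\dd r\,\dd^dx\;Z(r,\theta)\sqrt{-\det\gamma_{mn}}\,,
\ee
where $\gamma_{mn}$ is the sum of the pullback metric and $F_{mn}$, and $Z$ contains the dilaton and the volume of the cycle. We set $2\pi\alpha'$ and the AdS radius to one. We also drop $\cN$, which multiplies every connected correlator. Our main example is the D3/D7 system,
\be\label{eq.d3d7}
U=r^2-\frac{r_h^4}{r^2}\,,\quad g=r^2\,,\quad k=1\,,\quad Z=\cos^3\theta\,,\quad d=3\,,\quad \cN=\frac{N_fN_c}{4\pi^2}\,,
\ee
with $r_h=\pi T$. The D3/D5 system has the same metric, with $Z=\cos^2\theta$ and $d=2$.\footnote{As in \cite{KST} we omit the Wess-Zumino term. In the D3/D7 system this term and the second transverse scalar can be dropped consistently if $\theta=0$, if the magnetic field vanishes, or if only the components of $\vec A$ orthogonal to the magnetic field are excited.}

Let $B_{ij}=F_{ij}$ be a constant magnetic field, and let all other fields depend on $v$ and $r$ only. We split the inverse of the spatial block of $\gamma$ into symmetric and antisymmetric parts,
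\be\label{eq.GTheta}
(g+B)^{-1}=G+\Theta\,,\qquad G=g\,(g^2-B^2)^{-1}\,,\qquad \Theta=-BG/g\,,
\ee
where products are matrix products. Collecting the fields as $\Phi^I=(A_i,\theta)$, we define
\be
h_{\alpha\beta}=\hat g_{\alpha\beta}+H_{IJ}\,\partial_\alpha\Phi^I\partial_\beta\Phi^J\,,\qquad H=\mathrm{diag}(G,k)\,,\qquad D=-\det h\,,
\ee
where $\alpha,\beta\in\{v,r\}$ and $\hat g$ is the metric $-U\dd v^2+2\,\dd v\,\dd r$. The Schur complement of the spatial block of $\gamma$ is $h_{\alpha\beta}+f\epsilon_{\alpha\beta}$, with $f=F_{vr}+\dot A\cdot\Theta A'$. Here dots and primes denote $\partial_v$ and $\partial_r$. The Lagrangian is therefore $-V\sqrt{D-f^2}$, with $V=Z\sqrt{\det(g+B)}$.

The equations for $A_v$ and $A_r$ state that the charge density $n=-Vf/\sqrt{D-f^2}$ is constant. We work at fixed $n$, so we add $nF_{vr}$ to the Lagrangian and eliminate $f$. This gives
\be\label{eq.L}
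\cL=-W\sqrt D-n\,\dot A\cdot\Theta A'\,,\qquad W(r,\theta)=\sqrt{V^2+n^2}\,,
\ee
which is exact in the homogeneous sector (for $B=0$ and fixed embedding see, for example, \cite{HL}). The $(v,r)$ block of the inverse open string metric is $(W/V)^2h^{\alpha\beta}$, so that $h$ has the causal structure studied in \cite{KST}.

\subsection{The steady state and the singular shell}

A stationary configuration has $A_i=-E_iv+a_i(r)$ and $\theta=\theta(r)$, for which
\be
-h_{vv}=\xi(r)\equiv U-E\cdot GE\,,\qquad h_{vr}=1-E\cdot Ga'\,,\qquad h_{rr}=k\theta'^2+a'\cdot Ga'\,,
\ee
and $D=h_{vr}^2+\xi h_{rr}$. The current $J=\partial\cL/\partial a'$ does not depend on $r$, and the equations of motion read
\be\label{eq.eom}
J=\frac{W}{\sqrt D}\big(h_{vr}\,GE-\xi\,Ga'\big)-n\,\Theta E\,,\qquad
\left(\frac{W\xi k\,\theta'}{\sqrt D}\right)'=\partial_\theta W\,\sqrt D\,.
\ee
The singular shell $r_s$ is the outermost zero of $\xi$, and we write $\theta_s=\theta(r_s)$. We consider the usual conducting solutions with $E\neq0$. These have $\xi'(r_s)>0$, are analytic across the shell with $h_{vr}(r_s)>0$, and have $D>0$ outside it. The shell is then a future horizon of $h$, with surface gravity
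\be\label{eq.kappa}
\kappa\equiv2\pi\Te=\frac{\xi'}{2h_{vr}}\bigg|_{r_s}\,.
\ee
Since $\sqrt D=h_{vr}$ there, the first equation in \eqref{eq.eom} gives the steady current of \cite{KOB,ANO},
\be\label{eq.ohm}
\bJ=(WG-n\Theta)E\,\big|_{r_s,\theta_s}\,.
\ee

We will also need stationary configurations with $J\neq\bJ$. Solving for $a'$, as we do in appendix \ref{app.legendre}, gives
\be\label{eq.routh}
\cL_J\equiv\cL-J\cdot a'=-\frac{y\sqrt{1+Uk\theta'^2}+E\cdot J}{U}\,,\qquad
\sqrt D=\frac{W\xi\sqrt{1+Uk\theta'^2}}{y}\,,
\ee
and $a'=-\partial\cL_J/\partial J$. Here $y^2=\Delta(r,\theta;J)$ and, with $p=J+n\Theta E$,
\begin{subequations}
\begin{align}
\Delta&=U\big(\xi W^2-p\cdot G^{-1}p\big)+(E\cdot J)^2 \label{eq.Delta1}\\
&=U^2W^2-U\Big(V^2\,E\cdot GE+gJ^2+\frac{|nE+BJ|^2}{g}\Big)+(E\cdot J)^2\,. \label{eq.Delta2}
\end{align}
\end{subequations}
On the steady state, \eqref{eq.routh} shows that $y$ is positive outside the shell and has a simple zero on it. Thus $\Delta$ has a double zero there, which is the reality condition of \cite{KOB}.

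\subsection{The real-time contour}\label{sec.contour}

We compute real-time correlators with the prescription of Glorioso, Crossley and Liu \cite{GCL}, applied at the worldvolume horizon as was done for the trailing string in \cite{BZ}. The radius runs along a complex contour $\cC$. It comes in from a boundary $\infty_2$, circles $r_s$ once counterclockwise, and returns to a second boundary $\infty_1$. The two boundaries carry the sources of the two Schwinger-Keldysh branches, and the generating functional is $e^{iS}$ evaluated on the classical solution along $\cC$. The density $n$ is the same on both branches. We take this prescription as part of the holographic dictionary.

We assume throughout that the steady state is stable against homogeneous perturbations. That is, no linearized solution with $\mathrm{Im}\,\omega\geq0$ is both regular at the shell and free of sources.

\section{The membrane paradigm in the presence of operator mixing}\label{sec.mixing}

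\subsection{The effective action at the singular shell}

Let $\varphi=\delta\Phi$ be a fluctuation about the steady state and let $\Pi_I=\partial\cL/\partial\Phi'^I$. The quadratic Lagrangian and the linearized momentum take the form
\be\label{eq.L2}
\cL_2=-\tfrac12\varphi'^TP\varphi'-\varphi'^T(Q\dot\varphi+M\varphi)+\cdots\,,\qquad
\delta\Pi=-P\varphi'-Q\dot\varphi-M\varphi\,,
\ee
where $P$, $Q$ and $M$ are real matrices and the omitted terms contain no radial derivative.

Expanding $\sqrt D$ to second order, the part of $\partial^2\cL/\partial(\partial_\alpha\Phi^I)\partial(\partial_\beta\Phi^J)$ which is symmetric in $\alpha\beta$ is $-\sqrt D\,h^{\alpha\beta}K_{IJ}$, with
\be\label{eq.K}
K=W\big(H-h^{\alpha\beta}\,H\partial_\alpha\Phi\,\partial_\beta\Phi^TH\big)\,,\qquad
K^{-1}=\frac1W\big(H^{-1}+\hat g^{\alpha\beta}\,\partial_\alpha\Phi\,\partial_\beta\Phi^T\big)\,.
\ee
The second expression follows from the first by the Woodbury identity. The matrix $K$ is positive definite, because $K/W$ is the metric on the space normal to a timelike surface in the Lorentzian metric $\hat g\oplus H$. Writing $x=r-r_s$ and using $h^{rr}=\xi/D$ and $h^{vr}=h_{vr}/D$, we find
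\be\label{eq.PQ}
P=2\kappa x\,K+O(x^2)\,,\qquad Q+Q^T=2K+O(x)\,.
\ee
From now on $K$ denotes its value at the shell.

The new ingredient is $M_{IJ}=-\partial\Pi_I/\partial\Phi^J$. The Lagrangian contains $A_i$ only through derivatives, so $M_{Ii}=0$, and it contains undifferentiated $\theta$ only through $W$. By \eqref{eq.eom}, the antisymmetric part $\Omega=\frac12(M-M^T)$ has at the shell only the components
\be\label{eq.Omega}
\Omega_{\theta i}=-\Omega_{i\theta}=\tfrac12c_i\,,\qquad c\equiv\partial_\theta W\,GE=\frac{\partial\bJ}{\partial\theta_s}\,.
\ee

The effect of this term can already be seen in the DC response. Evaluating $\delta\Pi$ at the shell for a small change of the electric field gives
\be\label{eq.dc}
\delta\bJ_i=Q_{ij}\,\delta E_j+c_i\,\delta\theta(r_s)\,.
\ee
The first term comes from the gauge field action alone, and is the membrane conductivity of \cite{KST}. Its symmetric part $K_{ij}$ is positive, so a negative differential conductivity can only come from the second term.

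For fluctuations proportional to $e^{-i\omega v}$ the equation of motion is
\be
(P\varphi')'+\big[M-M^T-i\omega(Q+Q^T)\big]\varphi'+C(r,\omega)\,\varphi=0\,,
\ee
with $C$ analytic at the shell. Using \eqref{eq.PQ}, it becomes
\be\label{eq.frob}
x\varphi''+\Big[1-\frac{i(\omega-\hat\mu)}{\kappa}+O(x)\Big]\varphi'+O(1)\,\varphi=0\,,\qquad \hat\mu\equiv-iK^{-1}\Omega\,.
\ee
The matrix $\hat\mu$ is self-adjoint with respect to $K$. We choose eigenvectors $u_a$ with $u_a^\dagger Ku_b=\delta_{ab}$ and real eigenvalues $\mu_a$. Since $\Omega$ is real and antisymmetric, with rank at most two,
\be\label{eq.spectrum}
\{\mu_a\}=\{\mu,-\mu,0,\dots,0\}\,,\qquad\mu\geq0\,.
\ee

As a first-order system for $(\varphi,\varphi')$, equation \eqref{eq.frob} has a simple pole whose residue has eigenvalues $0$ and $-1+i(\omega-\mu_a)/\kappa$. For real $\omega\neq\mu_a$ the residue is diagonalizable, and no two eigenvalues differ by a non-zero integer. There is then a basis of solutions
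\be\label{eq.inout}
\varphi_a^\inn=u_a+O(x)\,,\qquad \varphi_a^\out=x^{i(\omega-\mu_a)/\kappa}\,\big(u_a+O(x)\big)\,,
\ee
where the $O(x)$ terms are analytic. The frequency is shifted just as it is for a charged field near a charged black hole, where the shift produces the chemical potential in the KMS relation \cite{LRSS}. We will therefore call $\mu$ the chemical potential of the open string horizon. It is conjugate to rotations of $\delta A$ into $\delta\theta$ at the shell, and is distinct from the baryon chemical potential.

\subsection{The temperature and chemical potential of the open string horizon}

To evaluate $\mu$, regard $c$ and $t=\dd\theta$ as covectors in field space. From \eqref{eq.Omega},
\be\label{eq.mugram}
\mu^2=\tfrac12\,\mathrm{tr}\,\hat\mu^2=\tfrac14\Big[(c^TK^{-1}c)(t^TK^{-1}t)-(c^TK^{-1}t)^2\Big]\,.
\ee
At the shell $GE\cdot\dot A=-U$ and $GE\cdot A'=1-h_{vr}$. With $\hat g^{vv}=0$, $\hat g^{vr}=1$ and $\hat g^{rr}=U$, equation \eqref{eq.K} gives
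\be\label{eq.gram}
c^TK^{-1}c=\frac{(\partial_\theta W)^2\,Uh_{vr}^2}{W}\,,\quad
c^TK^{-1}t=-\frac{\partial_\theta W\,Uh_{vr}\theta'}{W}\,,\quad
t^TK^{-1}t=\frac{1+Uk\theta'^2}{kW}\,.
\ee
Hence $\mu=\sqrt{U/k}\,h_{vr}|\partial_\theta W|/2W$. On the other hand, the second equation in \eqref{eq.eom} reduces at the shell to
\be\label{eq.slope}
2\kappa Wk\,\theta'=h_{vr}\,\partial_\theta W\,.
\ee
Combining the two, we obtain
\be\label{eq.mu}
\mu=2\pi\Te\,\nu\,,\qquad \nu\equiv\sqrt{Uk}\;|\theta'|\,\Big|_{r_s}\,.
\ee
Proper distances along $\theta$ and $r$ are $\sqrt k\,\dd\theta$ and $\dd r/\sqrt U$, so $\nu$ is the slope with which the brane crosses the shell. This holds for any density and magnetic field.

Both $\kappa$ and $\mu$ can be found without solving for $\theta'$. By \eqref{eq.Delta1}, $\partial_\theta\Delta$ and $\partial_\theta^2\Delta$ are proportional to $\xi$ and vanish at the shell. Equations \eqref{eq.kappa} and \eqref{eq.slope} give
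\be
\partial_r\partial_\theta\Delta=2U\xi'\,W\partial_\theta W=8W^2\kappa^2\,Uk\,\theta'\,.
\ee
From \eqref{eq.routh} we have $y'=2\kappa W\sqrt{1+\nu^2}$ at the shell. Differentiating $y^2=\Delta$ twice along the brane gives $2y'^2=\partial_r^2\Delta+2\theta'\partial_r\partial_\theta\Delta$, and so $\partial_r^2\Delta=8W^2\kappa^2(1-\nu^2)$. These two results combine into
\be\label{eq.complex}
\big(2\pi\Te+i\mu\big)^2=\frac{1}{8W^2}\left(\partial_r^2\Delta+\frac{2i}{\sqrt{Uk}}\,\big|\partial_r\partial_\theta\Delta\big|\right)_{r_s,\,\theta_s}\,,
\ee
where the derivatives are taken at fixed $J=\bJ$.

As an example, consider $B=0$. The function $\Delta$ then takes the form
\be\label{eq.XY}
\Delta=(X-E^2)(Y-J^2)-E^2J_\perp^2\,,\qquad X=Ug\,,\quad Y=\frac{UW^2}{g}\,,
\ee
where $J_\perp$ is the part of $J$ orthogonal to $E$. For the D3/D7 system, with $e=E/(\pi T)^2$ and $\tilde n=n/(\pi T)^3$, equation \eqref{eq.complex} becomes
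\begin{subequations}
\begin{align}
\big(2\pi\Te+i\mu\big)^2&=\frac{2\pi^2T^2\,(\cW_1+i\cW_2)}{(1+e^2)\big[\tilde n^2+(1+e^2)^{3/2}\cos^6\theta_s\big]}\,,\\
\cW_1&=2\tilde n^2\sqrt{1+e^2}+(1+e^2)^2(2+3e^2)\cos^6\theta_s\,,\\
\cW_2&=3e\,(1+e^2)^{5/2}\sin\theta_s\cos^5\theta_s\,.
\end{align}
\end{subequations}
The real part of the square root gives $\Te^2\propto\cW_1+\sqrt{\cW_1^2+\cW_2^2}$, which is the temperature found in \cite{KST}.\footnote{We measure frequencies in the rest frame of the bath. At $n\neq0$ the temperature in \cite{KST} is defined in the frame of the drifting membrane, and is larger by the corresponding Lorentz factor.} The imaginary part is non-zero whenever $0<\theta_s<\pi/2$. At $n=0$ the exponents \eqref{eq.inout} are those of equation (3.15) of \cite{IKM}. At $T=n=0$ we have simply
\be
\big(2\pi\Te+i\mu\big)^2=6E\,(1+i\tan\theta_s)\,,\qquad\nu=\tan\frac{\theta_s}{2}\,.
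\ee

\subsection{Fluctuations, dissipation and superradiance}

We now carry these data to the boundary. For real $\omega$ the Lagrangian \eqref{eq.L2} is a Hermitian form, so for any two solutions the flux
\be
(\varphi,\tilde\varphi)=\frac1{2i}\big(\varphi^\dagger\,\delta\tilde\Pi-\delta\Pi^\dagger\,\tilde\varphi\big)
\ee
is independent of $r$ (see \cite{KLMST} for its use in mixed systems). Near the shell the ingoing solutions have $\delta\Pi=(i\omega Q-M)\varphi$. The outgoing ones have the additional term $-P\varphi'=-2iK(\omega-\hat\mu)\varphi$. Defining $\varpi=\mathrm{diag}(\omega-\mu_a)$ and using $\omega K+i\Omega=K(\omega-\hat\mu)$, we find
\be\label{eq.fluxes}
(\varphi^\inn_a,\varphi^\inn_b)=\varpi_{ab}\,,\qquad(\varphi^\inn_a,\varphi^\out_b)=0\,,\qquad(\varphi^\out_a,\varphi^\out_b)=-\varpi_{ab}\,.
\ee

At the boundary each solution defines a vector of sources $\alpha=(\delta A_i,\delta m)$, where $m$ is the mass, and a vector $o$ of conjugate expectation values. Real local counterterms drop out of the flux, which becomes $(\alpha^\dagger\tilde o-o^\dagger\tilde\alpha)/2i$. We arrange the boundary data of the solutions \eqref{eq.inout} as the columns of square matrices $\alpha_\inn$, $o_\inn$, $\alpha_\out$ and $o_\out$. Stability makes $\alpha_\inn$ invertible. The retarded response and the spectral matrix are
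\be
G_R=o_\inn\,\alpha_\inn^{-1}\,,\qquad\rho=\frac1{2i}\big(G_R-G_R^\dagger\big)\,.
\ee
Evaluated at the boundary, the three relations \eqref{eq.fluxes} give in turn
\be\label{eq.three}
\alpha_\inn^\dagger\,\rho\,\alpha_\inn=\varpi\,,\qquad o_\out=G_R^\dagger\,\alpha_\out\,,\qquad\alpha_\out^\dagger\,\rho\,\alpha_\out=\varpi\,.
\ee
The last of these shows that $\alpha_\out$ is invertible as well.

On going around the shell along $\cC$, the ingoing solutions are unchanged and $\varphi_a^\out$ is multiplied by $e^{-(\omega-\mu_a)/\Te}$. A general solution, with coefficient vectors $b_\inn$ and $b_\out$, therefore has sources
\be
\alpha_2=\alpha_\inn b_\inn+\alpha_\out b_\out\,,\qquad\alpha_1=\alpha_\inn b_\inn+\alpha_\out\,e^{-\varpi/\Te}b_\out\,,
\ee
and similarly for $o_{1,2}$. Eliminating the coefficients with the help of \eqref{eq.three} gives
\be
\frac{o_1+o_2}{2}=G_R\,\frac{\alpha_1+\alpha_2}{2}+i\rho\,\alpha_\out\coth\Big(\frac{\varpi}{2\Te}\Big)\alpha_\out^{-1}\,(\alpha_1-\alpha_2)\,.
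\ee
The coefficient of $\alpha_1-\alpha_2$ is $iS$, where $S$ is the Fourier transform of $\frac12\langle\{\delta O_I,\delta O_J\}\rangle$. We arrive at
\be\label{eq.fdr}
S(\omega)=\rho(\omega)\;\alpha_\out\coth\Big(\frac{\varpi}{2\Te}\Big)\alpha_\out^{-1}\,.
\ee
By \eqref{eq.three} this is congruent to $\varpi\coth(\varpi/2\Te)$, so it is Hermitian and positive, as a noise matrix must be. The region between the shell and the boundary enters $\rho^{-1}S$ only through a similarity transformation. The eigenvalues of $\rho^{-1}S$ are thus fixed by the membrane at every frequency:
\be\label{eq.eigen}
\coth\frac{\omega-\mu}{2\Te}\,,\qquad\coth\frac{\omega+\mu}{2\Te}\,,\qquad\coth\frac{\omega}{2\Te}\quad(d-1\text{ times})\,.
\ee
This defines $\Te$ and $\mu$ in terms of field theory correlators. The first relation in \eqref{eq.oldfdr} holds for the full matrix if and only if $\mu=0$.

The first identity in \eqref{eq.three} has a further consequence, which does not depend on the contour prescription. By Sylvester's law of inertia, $\rho$ has the same signature as $\varpi$. The mean power absorbed from a source $\alpha e^{-i\omega t}+\mathrm{c.c.}$ is $2\omega\,\alpha^\dagger\rho\,\alpha$. For every $0<\omega<\mu$, the matrix $\rho$ has exactly one negative eigenvalue, and a suitable joint modulation of the mass and the electric field extracts energy from the steady state. This is superradiance from the open string horizon. It cannot occur in a thermal state of any positive temperature.

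For $\omega>\mu$, on the other hand, $\rho$ is positive definite. In particular the dissipative part $\rho_{ij}/\omega$ of the optical conductivity is positive. A negative conductivity is thus confined to frequencies below $2\pi\Te\,\nu$.

\subsection{The DC noise of massive flavours}

Let us apply \eqref{eq.fdr} at $B=0$, with $E$ along the first spatial axis and $\mu\neq0$. The transverse components decouple, leaving a $2\times2$ problem for $(\delta A_1,\delta\theta)$ in which we may set $\omega=0$. We label the steady states by $E$ and $\theta_s$, so that the mass is a function $m(E,\theta_s)$.

A constant $\delta A_1$ produces no response, while a constant $\delta m$ changes the current by $c_1\,\delta m/\partial_{\theta_s}m$. Therefore
\be
\rho_{11}(0)=0\,,\qquad\rho_{1\theta}(0)=\frac{c_1}{2i\,\partial_{\theta_s}m}\,.
\ee
The two outgoing solutions at $\omega=0$ are complex conjugates. They have $\delta J=0$, because $\delta J$ is independent of $r$ and is also multiplied by $e^{\pm\mu/\Te}$ on circling the shell. Their $\theta$ components thus solve the static equation obtained by linearizing the Euler-Lagrange equation of $\cL_J$ at fixed $J$. Let $\chi=x^{i\nu}(1+O(x))$ be a solution of this equation, and let $m_\chi$ be its source at the boundary.

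Since $\sum_au_au_a^\dagger=K^{-1}$, we have $(\alpha_\out\alpha_\out^\dagger)^{\theta\theta}=(K^{-1})^{\theta\theta}|m_\chi|^2$. Inserting $\alpha_\out^{-1}=\varpi^{-1}\alpha_\out^\dagger\rho$ in \eqref{eq.fdr} then gives
\be
S_{11}(0)=|\rho_{1\theta}|^2\,(K^{-1})^{\theta\theta}\,|m_\chi|^2\,\frac1\mu\coth\frac{\mu}{2\Te}\,.
\ee
For a $2\times2$ problem $\mu^2=c_1^2/(4\det K)$ and $(K^{-1})^{\theta\theta}=K_{11}/\det K$. The result is
\be\label{eq.noise}
S_{11}(0)=K_{11}\;\mu\coth\Big(\frac{\mu}{2\Te}\Big)\left|\frac{m_\chi}{\partial_{\theta_s}m}\right|^2\,,\qquad
K_{11}=\frac{4W(\kappa^2+\mu^2)}{g\,\xi'^2}\bigg|_{r_s}\,,
\ee
where $K_{11}$ follows from \eqref{eq.gram}. The last factor in $S_{11}$ is a zero-frequency greybody factor, and it is the only part not fixed at the shell. In the massless limit $\nu\to0$ and $\chi$ becomes the regular solution. This factor then tends to one, and we recover the result $2\Te K_{11}$ of \cite{SG,NO}.

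Equation \eqref{eq.noise} should be compared with the differential conductivity at fixed mass,
\be
\frac{\dd\bJ}{\dd E}\bigg|_m=\frac{\partial\bJ}{\partial E}\bigg|_{\theta_s}-c_1\,\frac{\partial_Em}{\partial_{\theta_s}m}\,.
\ee
At a generic turning point of the current-voltage curve, $\partial_{\theta_s}m\to0$ with $\partial_Em\neq0$. Such turning points were found numerically in the D3/D7 system, where they mark the end of the stable branch \cite{IKM}. The number $m_\chi$ cannot vanish there, since an outgoing solution with $\delta J=\delta m=0$ would carry no flux, in contradiction with \eqref{eq.fluxes}. The noise therefore diverges as the \emph{square} of the differential conductivity, and its ratio to the value in \eqref{eq.oldfdr} grows without bound.

\section{The membrane paradigm to all orders in the fluctuations}\label{sec.all}

We now take $Z$ to be even in $\theta$ and consider the embedding $\theta=0$, which describes massless flavours. The scalar appears at least quadratically in the action. It therefore drops out of all tree diagrams whose external legs are gauge fields.

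\subsection{The counting field and the splitting of the singular shell}

Following \cite{LLL}, we count the transferred charge by shifting the gauge field in opposite directions on the two Schwinger-Keldysh branches, $A^{(1,2)}=-Et\mp i\lambda/2$, during a long time $\tau$. In a spatial volume ${\cal V}$ the generating functional behaves as $\exp[\tau{\cal V}\,\cF(\lambda)]$. The derivatives of $\cF$ at $\lambda=0$ are the DC cumulants, that is, the cumulants of $\int\dd t\,\dd^dx\,J$ per unit time and volume.

Consider a stationary solution on $\cC$ with radial constant $J$. The boundary conditions require $\int_\cC a'\,\dd r=-i\lambda$. Using \eqref{eq.routh}, this condition and the on-shell action $\cF=i\int_\cC\cL\,\dd r$ become
\be\label{eq.legendre}
\lambda=\frac{\partial I}{\partial J}\,,\qquad\cF(\lambda)=\lambda\cdot J-I(J)\,,\qquad I(J)\equiv i\int_\cC\frac{y+E\cdot J}{U}\,\dd r\,.
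\ee

At $J=\bJ$ the function $\Delta$ has a double zero at $r_s$. For $J$ close to $\bJ$ it has two zeros $r_\pm$ near $r_s$, both inside the circle of $\cC$, and none on the contour. The solution is therefore regular along $\cC$, and $y$ returns to its original value after circling the shell. The two straight parts of $\cC$ cancel, together with their counterterms, leaving a closed loop.

For real $J$ the two zeros are real. Indeed, at $r_s$ we have $U=E\cdot GE$, and since $E\cdot J=E\cdot p$, the Cauchy-Schwarz inequality gives
\be\label{eq.cs}
\Delta(r_s)=(E\cdot p)^2-(E\cdot GE)(p\cdot G^{-1}p)\leq0\,.
\ee
Thus $r_-\leq r_s\leq r_+$: a fluctuation of the current opens the singular shell into a layer. The term $E\cdot J/U$ has no pole inside the loop, and $y=\pm i\sqrt{-\Delta}$ just above and below the layer. Collapsing the loop onto the layer, we obtain
\be\label{eq.rate}
I(J)=2\int_{r_-}^{r_+}\frac{\sqrt{-\Delta(r;J)}}{U(r)}\,\dd r\,,
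\ee
with $\Delta$ given by \eqref{eq.Delta2} for any $E$, $B$ and $n$.

It remains to check that this stationary solution is the one which generates the cumulants. Linearizing about the steady state gives $\delta a'=-P^{-1}\delta J$. By \eqref{eq.PQ}, $\oint P^{-1}\dd r=i\pi K^{-1}/\kappa$, and so
\be\label{eq.second}
\delta J=2\Te\,K\lambda\,.
\ee
Since $K$ is positive definite, \eqref{eq.legendre} has a unique solution $J(\lambda)$ near $\bJ$, and it is analytic near $\lambda=0$. Equation \eqref{eq.second} also shows that the linearized Dirichlet problem on $\cC$ is uniquely solvable at $\omega=0$. This problem has no singular point at the shell, which the contour avoids, and its coefficients are polynomial in $\omega$. Its propagators are therefore continuous at $\omega=0$. The zero-frequency limit of each tree diagram is then the corresponding term in the expansion of the stationary solution in powers of $\lambda$.

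We conclude that the Legendre transform of \eqref{eq.rate} generates all DC cumulants. The first is $\bJ$. The second is $2\Te K$, where $K$ is the symmetric part of the differential conductivity, by \eqref{eq.dc} with $c=0$. The higher ones follow from expanding \eqref{eq.rate} about $\bJ$, and each involves finitely many derivatives of the background at $r_s$.

The function $I$ is the large deviation function of the averaged current, whose probability behaves as $\exp[-\tau{\cal V}\,\cN I(J)]$. By \eqref{eq.rate}, $I$ is twice the magnitude of the imaginary part of the action at fixed current. The reality condition of \cite{KOB} thus selects the most probable current, and the complex solutions that it excludes give the probabilities of the others. For deviations far from $\bJ$ this reading requires that no other saddle dominates, which we have not shown. The statements about cumulants do not depend on it.

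\subsection{The statistics in terms of the current-voltage curve}\label{sec.universal}

At $B=0$ the geometry can be eliminated altogether. We assume that the functions $X$ and $Y$ in \eqref{eq.XY} have positive derivatives for $r\geq r_h$ and grow without bound. This holds for the D3/D7 and D3/D5 systems at any density and $T>0$.

Each radius $r$ is then the singular shell for some field strength $\varepsilon$. From $\xi=0$ and \eqref{eq.ohm} we have $X=\varepsilon^2$ and $Y=\bJ(\varepsilon)^2$. Equation \eqref{eq.complex} gives $\kappa^2=X'Y'/4W^2$ for that shell, and $W^2=XY/U^2$. It follows that
\be
\frac{\dd r}{U}=\sqrt{\frac{\dd\log\bJ}{\dd\log\varepsilon}}\;\frac{\dd\varepsilon}{2\pi\,\varepsilon\,\Te(\varepsilon)}\,,
\ee
and \eqref{eq.rate} becomes
\be\label{eq.universal}
I(J)=\frac1\pi\int\frac{\dd\varepsilon}{\varepsilon\,\Te(\varepsilon)}\,\sqrt{\frac{\dd\log\bJ}{\dd\log\varepsilon}}\;
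\sqrt{E^2J_\perp^2-\big(\varepsilon^2-E^2\big)\big(\bJ(\varepsilon)^2-J^2\big)}\,.
\ee
The integral runs over the positive $\varepsilon$ for which the last square root is real. The current and the temperature of the membrane, known as functions of the field, therefore determine every cumulant. The formula is the same for every background in this class, and it is unchanged when $\cN$ is restored.

Let $C_j$ be the $j$-th cumulant of the current along $E$. Expanding the integral, as we do in appendix \ref{app.third}, gives $C_1=\bJ$, $C_2=2\Te\,\dd\bJ/\dd E$ and
\be\label{eq.C3}
C_3=\frac32\,C_2^2\;\frac{\dd}{\dd\bJ}\log\left[C_2\left(\frac{\bJ}{E}\frac{\dd\bJ}{\dd E}\right)^{-1/4}\right]\,,
\ee
where the derivatives are taken along the current-voltage curve at fixed $T$ and $n$. This relation involves only measurable quantities.

\subsection{The fluctuation theorem and the temperature of the bath}

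So far the black hole horizon has played no role. We now show how its temperature appears in $I(J)$, keeping $B=0$, $T>0$ and the assumptions of section \ref{sec.universal}.

For every real $J$, the function $\Delta$ has exactly two zeros in $r\geq r_h$, counted with multiplicity. To see this, note that $(X-E^2)(Y-J^2)$ starts from $E^2J^2\geq E^2J_\perp^2$ at $r_h$. It decreases strictly while both factors are negative, is negative while they have opposite signs, and increases strictly and without bound once both are positive.

Let $\cC_h$ be a counterclockwise loop around the segment $[r_h,r_+]$ which encloses no other zero of $\Delta$ or $U$. To the left of both zeros $y$ is negative, so \eqref{eq.Delta2} gives $y(r_h)=-|E\cdot J|$. If $E\cdot J>0$, as is the case near $\bJ$, the integrand in \eqref{eq.legendre} has no pole at $r_h$. We may then enlarge the loop to $\cC_h$ and integrate its two terms separately. Since $U'(r_h)=4\pi T$,
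\be\label{eq.split}
I(J)=i\oint_{\cC_h}\frac{y}{U}\,\dd r-\frac{E\cdot J}{2T}\,.
\ee
No zero of $\Delta$ lies on $\cC_h$, so the right-hand side is analytic at every real $J$. It is therefore the analytic continuation of \eqref{eq.rate} to all currents. Collapsing the loop again gives
\be\label{eq.global}
I(J)=2\int_{r_-}^{r_+}\frac{\sqrt{-\Delta}}{U}\,\dd r+\frac{|E\cdot J|-E\cdot J}{2T}\,.
\ee
This has the same division into bulk and horizon terms as the heavy quark result of \cite{RSW}. Equation \eqref{eq.split} shows that the kinks of the two terms at $E\cdot J=0$ cancel.

Since $\Delta$ is even in $J$, so is the first term in \eqref{eq.split}. We conclude that
\be\label{eq.gc}
I(-J)-I(J)=\frac{E\cdot J}{T}\,.
\ee
This is the Gallavotti-Cohen symmetry \cite{GC,AG}, and its right-hand side is the rate at which Joule heating produces entropy in the bath. The two temperatures of the problem thus appear in the same function. The open string temperature sets the width of the distribution, while the bath temperature sets the relative weight of opposite currents.

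At $B\neq0$ the same argument applies for sufficiently small $E$ and $J$. At $E=J=0$ the function $\Delta=U^2W^2$ has a double zero at $r_h$, so for small $E$ and $J$ a fixed small circle around $r_h$ contains exactly the two zeros $r_\pm$. Equation \eqref{eq.Delta2} is invariant under $(J,B)\to(-J,-B)$, and hence
\be
I(-J;-B)-I(J;B)=\frac{E\cdot J}{T}
\ee
to all orders in the expansion about equilibrium.

\subsection{Examples at zero baryon density}

For the D3/D7 system at $n=B=0$, the first two cumulants are
\be
C_1=(\pi T)^3\,e\,(1+e^2)^{1/4}\,,\qquad C_2=2\pi T^2\,\frac{(1+\frac32e^2)^{3/2}}{1+e^2}\,.
\ee
For the D3/D5 system they are $C_1=E$ and $C_2=2T(1+e^2)^{1/4}$, in agreement with \cite{SG}. Equation \eqref{eq.C3} then gives
\be\label{eq.skew}
\frac{C_1C_3}{C_2^2}\bigg|_{\mathrm{D3/D7}}=\frac{3e^2\,(16+9e^2)}{4\,(2+3e^2)^2}\,,\qquad
\frac{C_1C_3}{C_2^2}\bigg|_{\mathrm{D3/D5}}=\frac{3e^2}{4\,(1+e^2)}\,.
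\ee
This ratio is independent of $\cN$. It would be zero for Gaussian noise and one for a Poisson process. In both systems it tends to $3/4$ in a strong field.

We can check these expressions against the fluctuation theorem. Together with parity, \eqref{eq.gc} implies that near equilibrium $\cF$ is a function of $\lambda(\lambda+E/T)$ and $E^2$ which vanishes at $\lambda=0$. This requires
\be
C_2-\frac{2T}{E}\,C_1=\frac{E}{6T}\,C_3+O(E^4)\,.
\ee
In units $\pi T=1$, the expressions above give $2e^2/\pi$ on both sides for D3/D7, and $e^2/2\pi$ on both sides for D3/D5.

Finally, consider the weight of a history in which no net charge is transferred. For the D3/D7 system $Y=r^2X$ and $U=X/r^2$, so \eqref{eq.global} gives
\be
\cN I(0)=\frac{\cN}{2}\int_0^{E^2}\dd X\,\sqrt{\frac{E^2-X}{X}}=\frac{N_fN_c\,E^2}{16\pi}\,.
\ee
This is the integral evaluated in \cite{HO}, where it was found to be independent of $T$ and to equal the one-loop Schwinger decay rate for massless hypermultiplets. The agreement is natural as $T\to0$, where one expects charge transfer to be absent only if no pair is created. The vacuum decay rate and the steady current are thus two points on the same curve $I(J)$.

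\section{Conclusions}\label{sec.conclu}

We have extended the open string membrane paradigm to fluctuations which mix with the embedding, and to cumulants of every order. When the brane crosses the singular shell at an angle, the shell has a chemical potential proportional to the slope. The steady state is then not thermal, but the spectrum of $\rho^{-1}S$ is still fixed by the membrane at all frequencies. When the brane is not bent, all DC cumulants of the current follow from the layer into which the shell splits. The resulting function contains the nonlinear conductivity, the effective temperature, the fluctuation theorem and the Schwinger rate.

These results hold in the probe limit, at zero spatial momentum, for stable states of the action \eqref{eq.dbi}, and with the real-time prescription of section \ref{sec.contour}. For massive flavours we have not obtained the higher cumulants. Doing so requires extremizing $\int_\cC\cL_J\,\dd r$ over complex profiles $\theta(r)$. The greybody factor in \eqref{eq.noise} shows that the answer will depend on the whole brane.

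Two other questions seem worth pursuing. One is whether inhomogeneous or time-dependent saddles overtake \eqref{eq.global} for large fluctuations, which would signal a dynamical phase transition. The other concerns current-driven chiral transitions \cite{KMN}. By \eqref{eq.mu}, $\mu$ vanishes in the symmetric phase and is non-zero in the broken one, so any effective description of the fluctuations in the broken phase must include it.

\appendix

\section{The action at fixed current}\label{app.legendre}

Write $a'=b+E/U$. Using $E\cdot GE=U-\xi$, we have $h_{vr}=\xi/U-E\cdot Gb$, and the terms linear in $b$ cancel in $D$:
\be\label{eq.Db}
D=\frac{\xi}{U}\big(1+Uk\theta'^2\big)+b\cdot Nb\,,\qquad N=\xi G+GE\,(GE)^T\,,\qquad N^{-1}=\frac1\xi\Big(G^{-1}-\frac{EE^T}{U}\Big)\,.
\ee
The stationary Lagrangian is $\cL=-W\sqrt D-n\,\Theta E\cdot a'$, so the definition of the current reads
\be
p=J+n\Theta E=-\frac{W}{\sqrt D}\,Nb\,.
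\ee
Since $E\cdot p=E\cdot J$, equation \eqref{eq.Delta1} is the statement that $W^2-p\cdot N^{-1}p=\Delta/(U\xi)$. Substituting $b=-\sqrt D\,N^{-1}p/W$ in \eqref{eq.Db} gives $D=W^2\xi^2(1+Uk\theta'^2)/\Delta$. Moreover,
\be
\cL-J\cdot a'=-W\sqrt D-p\cdot b-\frac{E\cdot J}{U}=-\frac{\sqrt D}{W}\,\frac{\Delta}{U\xi}-\frac{E\cdot J}{U}\,.
\ee
These two results are \eqref{eq.routh}.

To obtain \eqref{eq.Delta2}, note that \eqref{eq.GTheta} implies
\be
G^{-1}=g-\frac{B^2}{g}\,,\qquad G^{-1}\Theta=-\frac{B}{g}\,,\qquad G+\Theta^TG^{-1}\Theta=\frac1g\,.
\ee
Hence $p\cdot G^{-1}p+n^2\,E\cdot GE=gJ^2+|nE+BJ|^2/g$, which turns \eqref{eq.Delta1} into \eqref{eq.Delta2}.

\section{The third cumulant}\label{app.third}

By symmetry, a counting field along $E$ gives $J_\perp=0$. We use $X$ as the radial coordinate and write $\dd r/U=\eta(X)\,\dd X$. Subscripts on $Y$ and $\eta$ denote derivatives with respect to $X$, and all coefficients are evaluated at $X=E^2$. Define $\delta$ by $Y(E^2+\delta)=J^2$ and set $X=E^2+s\,\delta$, with $0\leq s\leq1$. Then
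\be
-\Delta=\delta^2\,s(1-s)\Big[Y_1+\tfrac12Y_2\,(1+s)\,\delta+O(\delta^2)\Big]\,.
\ee
The weight $\sqrt{s(1-s)}$ has integral $\pi/8$ and mean $s=\frac12$, so for either sign of $\delta$
\be
I=\frac\pi4\,\eta\sqrt{Y_1}\;\delta^2\left[1+\Big(\frac{\eta_1}{2\eta}+\frac{3Y_2}{8Y_1}\Big)\delta+O(\delta^2)\right]\,.
\ee
In terms of $q=J-\bJ$,
\be
\delta=\frac{2\bJ q}{Y_1}\left[1+\Big(\frac1{2\bJ}-\frac{\bJ\,Y_2}{Y_1^2}\Big)q+O(q^2)\right]\,.
\ee
Therefore $I=\dfrac{q^2}{2C_2}\big[1+\beta q+O(q^2)\big]$, where
\be
C_2=\frac{Y_1^{3/2}}{2\pi\eta\,Y}\,,\qquad
\beta=\frac1{\bJ}+\frac{\bJ}{Y_1}\Big(\frac{\eta_1}{\eta}-\frac{5Y_2}{4Y_1}\Big)=\frac12\,\frac{\dd}{\dd\bJ}\log\frac{Y_1^{1/4}}{C_2}\,.
\ee
In the last step we used $Y=\bJ^2$ and $\dd\bJ/\dd X=Y_1/2\bJ$. We also have $Y_1=(\bJ/E)\,\dd\bJ/\dd E$ and $\kappa=\sqrt{Y_1}/(2\eta E\bJ)$, so that $C_2=2\Te\,\dd\bJ/\dd E$, in agreement with \eqref{eq.second}. The Legendre transform gives $C_3=-I'''/(I'')^3=-3\beta\,C_2^2$, which is \eqref{eq.C3}.

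\end{document}
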